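\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand\FF{{\mathbb F}}
\newcommand\GG{{\mathbb G}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand{\hd}[1]{\partial^{(#1)}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\tG}{\tilde{\Gamma}}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Ritt's theorem on Poincar\'e functions\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rational maps in positive characteristic whose Poincar\'e function satisfies algebraic differential equations with respect to the hyperdifferential operators. The hyperderivatives generate a field of finite transcendence degree exactly if the map is a quotient of a Drinfeld module. They are algebraically independent exactly if those of order at most three are, and we express this by explicit conditions on the map. In particular, they are algebraically independent for all polynomials of degree $d$ with $2\leq d\leq p-2$. The main object in the proof is a group of formal power series built from the local symmetries of the Poincar\'e function.
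\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Functions which satisfy both a multiplication theorem and a differential equation are the main source of transcendence results, in characteristic zero as well as in positive characteristic. Functions with a multiplication theorem are abundant. Let $k$ be an algebraically closed field, and let $f\in k(z)$ be a rational map of degree $d\geq 2$ with $f(0)=0$ whose multiplier $\lambda=f'(0)$ is neither zero nor a root of unity. Then there is a unique power series $\psi=u+\ldots\in k\ps{u}$ such that
\[ \psi(\lambda u)=f(\psi(u)), \]
the \emph{Poincar\'e function} of $f$. Over the complex numbers, Ritt showed in 1926 that only the classical examples also satisfy a differential equation.

\begin{thm}[Ritt \cite{ritt}]\label{thm:ritt}
Let $k=\mathbb{C}$ and $|\lambda|>1$. Then $\psi$ satisfies an algebraic differential equation over $\mathbb{C}(u)$ if and only if $f$ is conjugate to a power map, to a Chebyshev polynomial up to sign, or to a Latt\`es map.
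\end{thm}

In these cases, $\psi$ is built from the exponential function or from an elliptic function. Becker and Bergweiler \cite{bb} treated the other conjugacies of complex dynamics, Casale \cite{casale} and Buium--Zimmerman \cite{bz} characterized the same maps by their differential invariants, and Di Vizio and Fernandes \cite{dvf} gave a proof by difference Galois theory. All of this is in characteristic zero.

In this article, we solve the corresponding problem in characteristic $p>0$, where to our knowledge no classification was known. The list has to look different. Since $\lambda$ is now transcendental over $\FF_p$, none of Ritt's maps can occur. On the other hand, an additive polynomial $\rho$ of degree at least $2$ with transcendental linear coefficient defines a Drinfeld $\FF_p[t]$-module of generic characteristic, and its Poincar\'e function is the exponential $\exp_\rho$ of that module.

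\medskip

We need some notation for the statement. The higher derivatives are replaced by the \emph{hyperderivatives} $\hd{n}h$, which are defined by Taylor's formula
\[ h(u+v)=\sum_{n\geq 0}(\hd{n}h)(u)\, v^n, \]
and we write $h'=\hd{1}h$. We are interested in the numbers
\[ t_n:=\trdeg_k\, k\bigl(u,\psi,\hd{1}\psi,\ldots,\hd{n}\psi\bigr)\leq n+2. \]
In characteristic zero, a single relation forces $t_n$ to be bounded. This is no longer true in characteristic $p$, so that Ritt's question splits into two: When is $t_n$ bounded, and when is there any relation at all? For the answer to the second one, we put
\[ N_f:=\frac{\hd{2}f}{f'},\qquad S_f:=\frac{\hd{3}f}{f'}-N_f^2, \]
and consider the following equations for an unknown $h\in k(z)$:
\begin{align}
 h\circ f&=c\cdot (f')^l\cdot h && (h\neq 0,\ c\in k^\times,\ l\in\ZZ\setminus\{0\}), \tag{E1}\label{eq:E1}\\
 f'\cdot (h\circ f)&=h+N_f, \tag{E2}\label{eq:E2}\\
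 (f')^2\cdot (h\circ f)&=h+S_f+c\cdot N_f^2 && (c\in k,\text{ and }c=0\text{ if }p\neq 2). \tag{E3}\label{eq:E3}
\end{align}
They express that $f$ preserves a pluri-differential up to a scalar, an affine connection, or (for $c=0$) a projective connection, respectively.

\begin{mainthm}[see Thm.~\ref{thm:finite}, Thm.~\ref{thm:independent} and Cor.~\ref{cor:small-degree}]
Let $k$ be algebraically closed of characteristic $p>0$, and let $f$ and $\psi$ be as above.
\begin{enumerate}
\item The sequence $(t_n)$ is bounded if and only if there are an additive polynomial $\rho\in k[z]$ and a rational function $R=z^e+\ldots\in k(z)\cap k\ps{z}$ with $e\geq 1$ prime to $p$ such that $f\circ R=R\circ\rho$. In this case $\psi(s^e)=R(\exp_\rho(s))$, and $t_n=2$ for all $n$.
\item The series $\hd{n}\psi$, $n\geq 0$, are algebraically independent over $k(u)$ if and only if those with $n\leq 3$ are. This is the case if and only if none of the equations \eqref{eq:E1}, \eqref{eq:E2}, \eqref{eq:E3} has a solution, for any choice of the parameters.
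\item If $f$ is a polynomial of degree at most $p-2$, then the series $\hd{n}\psi$, $n\geq 0$, are algebraically independent over $k(u)$.
\end{enumerate}
\end{mainthm}

In particular, $(t_n)$ is unbounded whenever $d$ is not a power of $p$. The bound in the third part is sharp for $p\geq 5$ (see Example \ref{ex:sharp}). The same statements hold over $k(z)$ for the Koenigs function $\psi^{-1}(z)$, since under $z=\psi(u)$ its hyperderivatives generate the same fields. We do not treat superattracting or parabolic fixed points.

\medskip

The first step of the proof is to apply the hyperdifferential operators to the functional equation. For linear Frobenius difference equations, this is the prolongation introduced by Maurischat \cite{mau}, who used it to prove the hypertranscendence of the Anderson--Thakur function. Later results on hyperderivatives in positive characteristic, like \cite{np} and \cite{mn}, also rest on such linear equations. Our equation is non-linear, and its prolongation is a dynamical system on a space of jets, as in \cite{casale}. In Section \ref{sec:H}, we show that $t_n-1$ is the dimension of an algebraic group $H_n$, using the descent argument of Picard--Vessiot theory (cf.~\cite[Ch.~1]{vdps}). We also show that $H_n$ contains the jets of certain germs $\gamma$ with $\psi\circ\gamma=\psi$.

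In characteristic zero, one would now apply Lie's classification of the finite dimensional Lie algebras of vector fields on the line. In characteristic $p$, a group of power series is not controlled by vector fields. The substitute is Theorem \ref{thm:lie}, which is proven in Section \ref{sec:lie}. It implies that the germs $\gamma$ are fractional linear in a root of $u$, and from this we construct the period lattice of the Drinfeld module in Section \ref{sec:lattice}. The second and third part of the Main Theorem are proven in Section \ref{sec:independence}.

\section{Generalities}\label{sec:generalities}

\subsection{Base fields and operators}

Let $k_0\subseteq k$ be the field generated by the coefficients of $f$. As $\lambda$ is transcendental over $\FF_p$, there is an absolute value on $k_0$ with $|\lambda|>1$. We let $C$ be the completion of an algebraic closure of $k_0$ with respect to an extension of it.

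The series $\psi$ lies in $k_0\ps{u}$, and $k_0\ls{u}$ is linearly disjoint over $k_0$ from every extension of the field of constants. Hence, the numbers $t_n$ are the same over $k$ and over $C$. The existence of $R$ and $\rho$ as in the Main Theorem, and the solvability of \eqref{eq:E1}--\eqref{eq:E3}, are also the same over both fields. Indeed, once the degrees and the integers $e$ and $l$ are fixed, these are finite systems of polynomial equations and inequations over $k_0$. Therefore, we assume from now on that $k=C$.

We denote by $\sigma$ the automorphism $h(u)\mapsto h(\lambda u)$ of $C\ls{u}$. Since $\lambda$ is not a root of unity, the eigenvectors of $\sigma$ are the monomials, and the fixed field of $\sigma$ is $C$.

We will use the identity theorem of rigid analysis, and two standard facts on meromorphic functions on $C$ (cf.~\cite[Ch.~2]{goss}). A non-zero meromorphic function has only finitely many zeros and poles in each bounded set, and a meromorphic function without zeros and poles is constant. In particular, a meromorphic function which attains two values in $\PP^1(C)$ only finitely often is rational.

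\subsection{The Poincar\'e function}

As $|\lambda|>1$, the series $\psi$ and its compositional inverse $\psi^{-1}$ converge near $0$ (see e.g.~\cite{lz}). By the functional equation, $\psi$ extends to a meromorphic function on $C$.

Since $f$ is unramified at $0$ and $d\geq 2$, there is a point $x_0\in\PP^1(C)$ with $x_0\neq 0$ and $f(x_0)=0$. We fix such a point.

\begin{lem}\label{lem:zeros}
The function $\psi$ has infinitely many zeros. In particular, it is transcendental over $C(u)$.
\end{lem}

\begin{proof}
If $\psi$ were rational, we would have $\deg\psi=d\cdot\deg\psi$. Hence, $\psi$ attains one of the values $0$ and $x_0$ infinitely often, and $\psi(u)=x_0$ implies $\psi(\lambda u)=0$. If $\psi$ were algebraic, the constant term of its minimal polynomial would vanish at all but finitely many zeros of $\psi$, which is impossible.
\end{proof}

\subsection{Groups of power series}

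For a $C$-algebra $B$, let $\Gamma(B)$ be the group of series $g=g_1v+g_2v^2+\ldots\in B\ps{v}$ with $g_1\in B^\times$ under composition, and let $\Gamma=\Gamma(C)$. Truncating modulo $v^{n+1}$, we obtain a connected algebraic group $\Gamma_n$ of dimension $n$.

A \emph{closed subgroup} of $\Gamma$ is a group $G=\varprojlim G_n$, where the $G_n\subseteq \Gamma_n$ are reduced algebraic subgroups and the maps $G_{n+1}\to G_n$ are surjective. Its dimension is $\sup_n\dim G_n$. We write $G(B)$ for the subgroup of those elements of $\Gamma(B)$ which satisfy all polynomial equations that hold on $G$. Every subgroup of $\Gamma$ has a closure, which is given by the Zariski closures of its images in the groups $\Gamma_n$.

For a closed subgroup $G$, we put $A_0=G_1\subseteq C^\times$ and
\[ A_m=\{ c\in C\mid G\text{ contains a series } v+cv^{m+1}+\ldots\}\qquad (m\geq 1). \]
The group $A_m$ is the kernel of $G_{m+1}\to G_m$, and hence is finite or equal to $C$. Likewise, $A_0$ is finite or equal to $C^\times$. The dimension of $G$ is the number of indices $m\geq 0$ for which $A_m$ is infinite.

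A series $v+cv^{m+1}+\ldots$ with $c\neq 0$ is said to have \emph{depth} $m$. We recall two well-known facts (cf.~\cite{camina} and \cite[Ch.~IV]{serre}). An element of order $p$ has depth prime to $p$, and for $g=v+bv^{i+1}+\ldots$ and $\tilde g=v+cv^{j+1}+\ldots$ one has
\begin{equation}\label{eq:commutator}
 g\circ\tilde g-\tilde g\circ g=(i-j)\,bc\,v^{i+j+1}+\ldots .
\end{equation}

We call a power series \emph{fractional linear} if it is the expansion of a rational function of degree one. For a series $\sum_{i\geq 0} c_iv^i$, this means that $c_1\neq 0$ and that $(c_i)_{i\geq 1}$ is a geometric progression.

\section{The group $H_n$ and the deck germs}\label{sec:H}

\subsection{Definition of $H_n$ and its dimension}

For $n\geq 1$, let $P_n$ be the affine variety of pairs $(u,r)$ where $u\neq 0$ and $r=r_0+r_1v+\ldots+r_nv^n$ is a polynomial modulo $v^{n+1}$ with $r_1\neq 0$. The group $\tG_n:=\GG_m\times\Gamma_n$ acts on $P_n$ from the right by
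\[ (u,r)\cdot(b,g)=(ub,\,r\circ g), \]
and this action is simply transitive on the fibres of the function $r_0$. It commutes with the rational self-map
\[ \Phi:(u,r)\mapsto(\lambda u,\,f\circ r). \]
The Poincar\'e function provides the point
\[ J(u):=\bigl(u,\ \psi(u(1+v))\bigr)=\Bigl(u,\ \sum_{i=0}^n u^i(\hd{i}\psi)(u)\,v^i\Bigr) \]
of $P_n$ with coordinates in $C\ls{u}$, and the functional equation becomes $\sigma(J)=\Phi(J)$.

\begin{defn}
Let $I_n\subseteq C[P_n]$ be the prime ideal of the functions which vanish at $J$, and let $V_n\subseteq P_n$ be its zero set. We denote by $H_n\subseteq\tG_n$ the stabilizer of $V_n$.
\end{defn}

The function field of $V_n$ is $L=C(u,\psi,\ldots,\hd{n}\psi)$. Hence, $\dim V_n=t_n$, and $\sigma(L)\subseteq L$.

\begin{prop}\label{prop:torsor}
There is a dense open subset $V_n^\circ\subseteq V_n$ such that for every $x\in V_n^\circ$, the fibre of $r_0:V_n\to \mathbb{A}^1$ through $x$ is the orbit $x\cdot H_n$. In particular,
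\[ t_n=1+\dim H_n. \]
\end{prop}

\begin{proof}
For $Q\in I_n$, we consider $\eta\mapsto Q(J\cdot\eta)$ as an element $Q^J$ of $L\otimes_C C[\tG_n]$. Let $W$ be the $L$-span of these elements, and let $\sigma$ act on the first tensor factor.

We claim that $\sigma(W)\subseteq W$. We can write $Q\circ\Phi=Q_1/q(r_0)$ with $Q_1\in C[P_n]$ and a non-zero polynomial $q$. Then $Q_1(J)=q(\psi)\,\sigma(Q(J))=0$, i.e.~$Q_1\in I_n$. Since $\Phi$ commutes with $\tG_n$ and $r_0$ is invariant under $\tG_n$, we get $\sigma(Q^J)=q(\psi)^{-1}Q_1^J\in W$.

Now enumerate a $C$-basis of $C[\tG_n]$, and call an index a pivot if it is the largest index occurring in some element of $W$. For each pivot, there is a unique element of $W$ having coefficient $1$ at this pivot and $0$ at all other pivots, and these elements span $W$. By uniqueness they are fixed by $\sigma$, and so their coefficients lie in $C$. Hence, $W$ is spanned by $W_0:=W\cap C[\tG_n]$.

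An element $\eta\in\tG_n$ lies in $H_n$ if and only if $V_n\cdot \eta\subseteq V_n$, i.e.~if and only if all $Q^J$ vanish at $\eta$. Therefore, $H_n$ is the zero set of $W_0$, and hence of finitely many $w_1,\ldots,w_s\in W_0$. Write $w_i=\sum_l a_{il}Q_l^J$ with $a_{il}\in L$ and $Q_l\in I_n$, and let $V_n^\circ$ be the locus where all $a_{il}$ are regular. If $x\in V_n^\circ$ and $x\cdot\eta\in V_n$, then
\[ w_i(\eta)=\sum_l a_{il}(x)\,Q_l(x\cdot\eta)=0 \]
for all $i$, and so $\eta\in H_n$. This is the first claim. The second one follows, since $r_0$ is a non-constant function on the irreducible variety $V_n$.
\end{proof}

\subsection{The deck germs}

Let $\omega\neq 0$ be a zero of $\psi$. On a small closed disc $D$ around $\omega$, the function
\[ \gamma=\gamma_\omega:=\psi^{-1}\circ\psi \]
is analytic and satisfies $\psi\circ\gamma=\psi$ and $\gamma(\omega)=0$. We call it the \emph{deck germ} at $\omega$. As $\psi'$ is not identically zero, we can choose $D$ such that $0\notin D$ and such that $\gamma$ and $\gamma'$ have no zeros in $D\setminus\{\omega\}$. For $u\in D\setminus\{\omega\}$, we define
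\begin{equation}\label{eq:g-u}
 g_u(v):=\frac{\gamma(u(1+v))}{\gamma(u)}-1\ \in\Gamma .
\end{equation}

\begin{defn}
We let $G^\psi\subseteq\Gamma$ be the closure of the group generated by the series $g_u$, for all zeros $\omega\neq0$ and all $u$ in the corresponding punctured discs.
\end{defn}

The fact that $u$ may vary in \eqref{eq:g-u} is reflected by the following property.

\begin{defn}
Let $F$ be a one-dimensional commutative formal group law over $C$. The \emph{recentering} of $g\in\Gamma$ is the series $g^{[y]}\in\Gamma(C\ps{y})$ given by
\[ g\bigl(F(y,v)\bigr)=F\bigl(g(y),\,g^{[y]}(v)\bigr). \]
A closed subgroup $G\subseteq \Gamma$ is called \emph{$F$-stable} if $g^{[y]}\in G(C\ps{y})$ for all $g\in G$.
\end{defn}

We write $F_0(y,v)=y+v+yv$ for the multiplicative group law.

\begin{prop}\label{prop:G-psi}
The group $G^\psi$ is $F_0$-stable, and $1\leq\dim G^\psi\leq\sup_n t_n-1$.
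\end{prop}

\begin{proof}
From $\psi\circ\gamma=\psi$, we obtain
\[ J(\gamma(u))\cdot\bigl(u/\gamma(u),\,g_u\bigr)=J(u)\qquad\text{for } u\in D\setminus\{\omega\}. \]
By the identity theorem, $J(\gamma(u))\in V_n^\circ$ for all but finitely many of these $u$. Hence by Prop.~\ref{prop:torsor}, we have $(u/\gamma(u),g_u)\in H_n$ for all but finitely many $u$, and by continuity for all of them. So $G^\psi_n$ is contained in the image of $H_n$, which gives the upper bound.

If $e$ is the order of $\gamma$ at $\omega$, the coefficient of $v^e$ in $g_u$ is $u^e(\hd{e}\gamma)(u)/\gamma(u)$. It has a pole at $\omega$, and therefore takes infinitely many values. This gives the lower bound.

Finally, one has $(g\circ\tilde g)^{[y]}=g^{[\tilde g(y)]}\circ\tilde g^{[y]}$. Therefore, the elements $g\in\Gamma$ with $g^{[y]}\in G^\psi(C\ps{y})$ form a subgroup. This subgroup is defined by polynomial equations, each of which involves only finitely many coefficients of $g$. It contains every $g_u$, since $g_u^{[y]}$ is the Taylor expansion of $g_{u(1+y)}$ with respect to $y$. Hence, it contains $G^\psi$.
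\end{proof}

\section{Stable groups of finite dimension}\label{sec:lie}

This section does not depend on the map $f$. Its aim is the following theorem.

\begin{thm}\label{thm:lie}
Let $G\subseteq\Gamma$ be an $F_0$-stable closed subgroup with $1\leq\dim G<\infty$. Then there is $a\in\ZZ_p^\times$ such that for all $g\in G$, the series $(1+g(v))^a$ is a fractional linear function of $(1+v)^a$.
\end{thm}

We split the proof into three lemmas, keeping the hypotheses of the theorem.

\begin{lem}\label{lem:torus}
One has $A_0=C^\times$.
\end{lem}

\begin{proof}
Assume that $A_0$ is finite. For $g\in G$, the linear coefficient of $g^{[y]}$ is $(1+y)g'(y)/(1+g(y))$. It is a root of unity in $C\ps{y}$, and hence equals the constant $g_1$. This means that $g^*\eta=g_1\eta$ for the form $\eta=dv/(1+v)$.

Let $m\geq 1$ be maximal such that $A_m$ is infinite. For $n>m$, let $Z_n$ be the identity component of the kernel of $G_n\to G_m$. It is a connected unipotent group of dimension one, so it is isomorphic to $\GG_a$. The maps $Z_{n+1}\to Z_n$ have finite kernel and are therefore surjective. Hence, $\varprojlim Z_n$ is an elementary abelian $p$-subgroup of $G$ which maps onto $A_m=C$. We choose a finite subgroup $Y$ of it which injects into $A_m$ and has order $|Y|>m+1$.

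All non-trivial elements of $Y$ have depth $m$. If $\pi$ is a uniformizer of the fixed field $C\ls{v}^Y$, then by Hilbert's formula for the different \cite[Ch.~IV, \S1]{serre}, the order of $d\pi/dv$ is $(|Y|-1)(m+1)$. On the other hand, $d\pi/\eta$ is invariant under $Y$, so that its order is divisible by $|Y|$. Hence, $|Y|$ divides $m+1$, a contradiction.
\end{proof}

By the lemma, $G$ contains an element whose linear coefficient is not a root of unity. It becomes linear in a suitable coordinate $x=\xi(v)=v+\ldots$. The closed subgroup $G':=\xi\circ G\circ\xi^{-1}$ therefore contains all linear maps $x\mapsto\alpha x$, $\alpha\in C^\times$, which we simply denote by $\alpha$. Furthermore, $G'$ is $F$-stable, where $F$ is the law $F_0$ written in the coordinate $x$. We put $\tau_y(x):=F(y,x)-y\in\Gamma(C\ps{y})$.

\begin{lem}\label{lem:translation}
The group $G'(C\ps{y})$ contains $\tau_y$, as well as $g(y+x)-g(y)$ for all $g\in G'$.
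\end{lem}

\begin{proof}
By definition of the recentering,
\begin{equation}\label{eq:recenter}
 g(y+x)-g(y)=\bigl(\tau_{g(y)}\circ g^{[y]}\circ\tau_y^{-1}\bigr)(x).
\end{equation}
So it is enough to prove the first claim. Taking $g=\alpha$ in \eqref{eq:recenter}, we find
\[ (\alpha^{-1}\circ\tau_{\alpha y}\circ\alpha)^{-1}\circ\tau_y=\alpha^{-1}\circ\alpha^{[y]}\in G'(C\ps{y})\qquad\text{for all }\alpha\in C^\times. \]
If $F(y,x)=y+x+\sum_{i,j\geq1}c_{ij}y^ix^j$, then
\[ (\alpha^{-1}\circ\tau_{\alpha y}\circ\alpha)(x)=x+\sum_{i,j\geq 1}c_{ij}\alpha^{i+j-1}y^ix^j. \]
Hence, the equations of $G'$, applied to the left hand side above, amount to polynomial identities in $\alpha$. They remain valid for $\alpha=0$, where the left hand side equals $\tau_y$.
\end{proof}

\begin{lem}\label{lem:moebius}
All elements of $G'$ are fractional linear.
\end{lem}

\begin{proof}
Let $U\subseteq G'$ be the subgroup of elements with linear coefficient $1$. If $U$ is trivial, all elements of $G'$ are linear. So we assume that $U$ is not trivial.

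The groups $A_m$ of $G'$ are stable under multiplication by $\alpha^m$ for all $\alpha\in C^\times$. Hence for $m\geq 1$, they are $0$ or $C$, and only finitely many are non-zero. Let $m$ be maximal with $A_m=C$. Then for each $c\in C$, there is exactly one element $z_c=x+cx^{m+1}+\ldots$ in $U$, and $z_c\circ z_{c'}=z_{c+c'}$. In particular, $z_1$ has order $p$, and so $p\nmid m$. By \eqref{eq:commutator} and the maximality of $m$, the elements $z_c$ are central in $U$.

We first compute $z_c$. Since $\alpha^{-1}\circ z_c\circ\alpha=z_{\alpha^mc}$, there is a series $h(T)=1+T+\ldots$ such that $z_c(x)=x\,h(cx^m)$ for all $c$. Putting $X=x^{-m}$, we get
\[ X\circ z_c=X+\sum_{j\geq1}b_jc^jX^{1-j},\qquad b_1=-m\neq0. \]
Assume that $b_j\neq0$ for some $j\geq2$, and take the smallest such $j$. Comparing the coefficients of $X^{1-j}$ in $X\circ z_{c'}\circ z_c=X\circ z_{c+c'}$ gives $c^j+c'^j=(c+c')^j$, so that $p\mid j$. The coefficients of $X^{-j}$ then give
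\[ b_{j+1}(c^{j+1}+c'^{j+1})+b_1b_j\,c\,c'^j=b_{j+1}(c+c')^{j+1}. \]
This is impossible, since only the right hand side is symmetric in $c$ and $c'$. Therefore, $X\circ z_c=X-mc$.

Now let $g\in U$. As $g$ commutes with all $z_c$, the Laurent series $X\circ g-X$ is invariant under all $z_c$. A non-constant Laurent series is fixed by only finitely many elements of $\Gamma$, because $C\ls{x}$ is finite over the closed subfield which it generates over $C$. Hence, $X\circ g-X$ is constant, and $g=z_c$ for some $c$. We have shown that
\[ G'=\{\alpha x\,(1+\beta x^m)^{-1/m}\mid\alpha\in C^\times,\ \beta\in C\}, \]
and it remains to see that $m=1$.

Otherwise, choose an $m$-th root of unity $\zeta\neq1$. In the elements of $G'$, and hence in those of $G'(C\ps{y})$, only exponents congruent to $1$ modulo $m$ occur. By Lemma \ref{lem:translation}, we obtain
\[ z_1(y+\zeta x)-z_1(y)=\zeta\cdot\bigl(z_1(y+x)-z_1(y)\bigr). \]
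In the independent variables $x_1=(1-\zeta)y$ and $x_2=\zeta(y+x)$, this says that $z_1(x_1+x_2)$ is the sum of a series in $x_1$ and a series in $x_2$. Hence, $z_1$ is additive. Writing $z_1=\mathrm{id}+\delta$ with an additive series $\delta\neq0$, the $p$-th iterate of $z_1$ is $\mathrm{id}+\delta^{\circ p}\neq\mathrm{id}$. This contradicts the fact that $z_1$ has order $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
By Lemma \ref{lem:translation} and Lemma \ref{lem:moebius},
\[ F(y,x)=y+\frac{\alpha(y)\,x}{1+\beta(y)\,x} \]
with $\alpha,\beta\in C\ps{y}$, $\alpha(0)=1$ and $\beta(0)=0$. The invariant differential of $F$ is therefore
\[ \frac{dv}{1+v}=\frac{dx}{(\partial F/\partial y)(0,x)}=\frac{dx}{1+\alpha'(0)x-\beta'(0)x^2}. \]
This is a rational differential in $x$ with two poles on $\PP^1$, counted with multiplicity. If the poles coincided, it would be the differential of a fractional linear series. But $dv/(1+v)$ is not exact, since it involves the term $v^{p-1}dv$. So the poles are distinct.

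After composing $\xi$ with a fractional linear map fixing $0$, we may assume that the poles are $-1$ and $\infty$. The elements of $G'$ and the map $F(y,\cdot)$ stay fractional linear under this change. The map $F(y,\cdot)$ permutes the poles and is the identity modulo $y$. Hence, it fixes both of them. As it sends $0$ to $y$, we get $1+F(y,x)=(1+y)(1+x)$. Therefore, $\xi$ is an automorphism of the multiplicative formal group, i.e.~$1+\xi(v)=(1+v)^a$ for some $a\in\ZZ_p^\times$. The claim now follows from Lemma \ref{lem:moebius}.
\end{proof}

\section{The period lattice of the Poincar\'e function}\label{sec:lattice}

We now turn the formal information of the previous section into periods of $\psi$.

\begin{thm}\label{thm:finite}
The sequence $(t_n)$ is bounded if and only if there are an additive polynomial $\rho$ and a rational function $R=z^e+\ldots$ with $e\geq 1$ prime to $p$ such that $f\circ R=R\circ\rho$. In this case, $\psi(s^e)=R(\exp_\rho(s))$ and $t_n=2$ for all $n$.
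\end{thm}

The main step is the following proposition.

\begin{prop}\label{prop:transitive}
Assume that $(t_n)$ is bounded. Then there is an integer $e\geq 1$ prime to $p$ such that for $\chi(s):=\psi(s^e)$, the group $\Delta$ of affine maps $M:C\to C$ with $\chi\circ M=\chi$ acts transitively on the zeros of $\chi$.
\end{prop}

\begin{proof}
By Prop.~\ref{prop:G-psi}, we can apply Theorem \ref{thm:lie} to $G^\psi$, and obtain some $a\in\ZZ_p^\times$. Let $\omega\neq0$ be a zero of $\psi$ of order $e$, and let $\gamma$ be its deck germ. The function $t=(u/\omega)^a-1$ is an analytic coordinate near $\omega$, and we write $\gamma=c\,t^eE(t)$ with $E(0)=1$. Replacing $u$ by $u(1+v)$ replaces $t$ by $t(1+x)$, where $x=\frac{1+t}{t}\bigl((1+v)^a-1\bigr)$. Hence for all small $t\neq0$, the series
\begin{equation}\label{eq:limit}
 (1+g_u(v))^a=(1+x)^{ea}\cdot\left(\frac{E(t+tx)}{E(t)}\right)^a=:1+\sum_{i\geq1}c_i(t)x^i
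\end{equation}
is fractional linear in $x$. The functions $c_i(t)$ are analytic at $t=0$. Therefore, the relations
\[ c_i^2=c_{i-1}c_{i+1}\quad\text{and}\quad c_1c_{i+1}=c_2c_i\qquad(i\geq2) \]
also hold at $t=0$, i.e.~for the coefficients of the non-constant series $(1+x)^{ea}$. The first relation shows that $c_1(0)\neq0$, and the second one then shows that $(1+x)^{ea}$ is fractional linear. The only multiplicative rational functions of degree one are $w\mapsto w^{\pm1}$, and so $ea=\pm1$. In particular, $e$ is prime to $p$ and does not depend on $\omega$.

The conclusion of Theorem \ref{thm:lie} is not affected by replacing $a$ by $-a$. So we may assume from the beginning that $a=1/e$. Then \eqref{eq:limit} equals $\Theta(t+tx)/\Theta(t)$ for $\Theta(t)=t\,E(t)^{1/e}$. Hence, $\Theta$ is fractional linear.

Now let $s_0\neq 0$ be a zero of $\chi$, and take $\omega=s_0^e$. For $u=s^e$ with $s$ close to $s_0$, we have $t=s/s_0-1$. The fractional linear map $M(s):=c^{1/e}\,\Theta(s/s_0-1)$ satisfies $M(s_0)=0$ and $M(s)^e=\gamma(s^e)$. Hence, $\chi\circ M=\chi$ near $s_0$, and by the identity theorem this holds on the complement of the pole of $M$. If $M(\infty)$ were finite, $\chi=\chi\circ M$ would be meromorphic at $\infty$ and therefore rational, contradicting Lemma \ref{lem:zeros}. So $M$ is affine, and it is an element of $\Delta$ which maps $s_0$ to $0$.
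\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Assume that $(t_n)$ is bounded. Let $\chi$ and $\Delta$ be as in Prop.~\ref{prop:transitive}, and let $\Lambda\subseteq C$ be the group of periods of $\chi$, i.e.~the group of translations in $\Delta$. It consists of zeros of $\chi$, and therefore meets every bounded set in a finite set.

We claim that $\Lambda$ has finite index in $\Delta$. Looking at the first non-constant term of the expansion of $\chi$ at a point, we see that the stabilizer of each point of $C$ in $\Delta$ is finite. In particular, the linear coefficients of the elements of $\Delta$ are roots of unity. If $\Lambda=0$, then $\Delta$ is commutative and has a common fixed point, so it is finite. This contradicts the transitivity on an infinite set. Hence, there is some $0\neq\ell\in\Lambda$. For each linear coefficient $\alpha$, the element $\alpha\ell$ lies in $\Lambda$ and has absolute value $|\ell|$. So there are only finitely many such $\alpha$, which proves the claim. Consequently, the zeros of $\chi$ form finitely many cosets of $\Lambda$.

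Choose $\kappa\in C$ with $\kappa^e=\lambda$. Then $\chi(\kappa s)=f(\chi(s))$, which implies $\kappa\Lambda\subseteq\Lambda$. For $\ell\in\kappa^{-1}\Lambda$, the function $\chi(s+\ell)$ is one of the at most $d$ solutions $Y$ of $f(Y)=\chi(\kappa s)$. Therefore, $\kappa^{-1}\Lambda/\Lambda$ is finite. Since $\chi^{-1}(x_0)\subseteq\kappa^{-1}\chi^{-1}(0)$, the fibre $\chi^{-1}(x_0)$ also consists of finitely many cosets of $\Lambda$.

Consider the additive entire function $\exp_\Lambda(s)=s\prod_{0\neq\ell\in\Lambda}(1-s/\ell)$. As usual (cf.~\cite[Ch.~4]{goss}), we have $\exp_\Lambda(\kappa s)=\rho(\exp_\Lambda(s))$ for the additive polynomial
\[ \rho(z)=\kappa z\prod_{0\neq\ell\in\kappa^{-1}\Lambda/\Lambda}\Bigl(1-\frac{z}{\exp_\Lambda(\ell)}\Bigr). \]
Let $\mu$ be a fractional linear map with $\mu(0)=0$ and $\mu(x_0)=\infty$. The divisor of $\mu\circ\chi$ is invariant under $\Lambda$ and supported on finitely many cosets $s_i+\Lambda$. Hence, $\mu\circ\chi$ is a constant multiple of $\prod_i(\exp_\Lambda(s)-\exp_\Lambda(s_i))^{n_i}$ for suitable $n_i\in\ZZ$. This shows that $\chi=R\circ\exp_\Lambda$ for a rational function $R$. From $\chi(s)=s^e+\ldots$ we get $R=z^e+\ldots$, and the functional equation gives $f\circ R=R\circ\rho$.

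Conversely, let $R$ and $\rho$ be given, and put $\kappa=\rho'(0)$. Comparing the lowest terms in $f\circ R=R\circ\rho$, we get $\kappa^e=\lambda$. The series $\psi^{-1}\circ R\circ\exp_\rho=s^e+\ldots$ is an eigenvector for $s\mapsto\kappa s$, and so it equals $s^e$. Hence, $\psi(s^e)=R(\exp_\rho(s))$. For $u=s^e$, the additivity of $\exp_\rho$ yields
\[ \psi(u+v)=R\Bigl(\exp_\rho(s)+\exp_\rho\bigl(s(1+v/u)^{1/e}-s\bigr)\Bigr). \]
The coefficients of this series in $v$ lie in $C(s,\exp_\rho(s))$. So $t_n\leq2$, and equality holds by Lemma \ref{lem:zeros}.
\end{proof}

\section{The criterion for algebraic independence}\label{sec:independence}

By Prop.~\ref{prop:torsor}, the hyperderivatives of $\psi$ are algebraically independent over $C(u)$ if and only if $H_n=\tG_n$ for all $n$. We show that this can be tested for $n=3$. For odd $p$, the following lemma is the usual argument for generating the Nottingham group (cf.~\cite{camina}).

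\begin{lem}\label{lem:generation}
Let $n\geq3$. If a subgroup $H\subseteq\tG_n$ maps onto $\tG_3$, then $H=\tG_n$.
\end{lem}

\begin{proof}
The group $H'=H\cap(\{1\}\times\Gamma_n)$ maps onto $\Gamma_3$. We define the groups $A_m$ for $H'$ and $1\leq m<n$ as in Section \ref{sec:generalities}. Then $A_1=A_2=C$, and we have to show that $A_m=C$ for all $m<n$. We use induction on $m$. By \eqref{eq:commutator}, $A_i=A_j=C$ implies $A_{i+j}=C$ whenever $i\not\equiv j \bmod p$. If $p$ is odd, we can use one of the pairs $(1,m-1)$ and $(2,m-2)$.

Let $p=2$. The pairs $(2,m-2)$ show that $A_m=C$ for all odd $m<n$. Composing successively with elements of odd depth, we can therefore remove all even powers of $v$ from an element of even depth, without changing its first non-linear term. So we may work with elements
\[ g=v\,h(w),\quad\tilde g=v\,\tilde h(w),\qquad w=v^2,\quad h=1+bw^i+\ldots,\quad\tilde h=1+cw^j+\ldots. \]
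For these we have
\[ g\circ\tilde g=v\cdot\tilde h(w)\cdot h\bigl(w\tilde h(w)^2\bigr)=v\cdot\bigl(h(w)\tilde h(w)+i\,bc^2w^{i+2j}+O(w^{i+2j+1})\bigr). \]
Taking $\tilde g=g$ gives $v\,(1+b^2w^{2i}+\ldots)$. Hence, $A_{2i}=C$ implies $A_{4i}=C$. For $i=1$ and $j$ odd, the difference $g\circ\tilde g-\tilde g\circ g$ starts with $b^2c\,vw^{j+2}$ if $j\geq3$, and with $bc(b+c)\,vw^3$ if $j=1$. Hence for odd $j$, $A_{2j}=C$ implies $A_{2j+4}=C$. Together, these two rules cover all even $m$.
\end{proof}

For $r=r_0+r_1v+r_2v^2+r_3v^3+\ldots$ with $r_1$ invertible, we put $N(r)=r_2/r_1$ and $S(r)=r_3/r_1-N(r)^2$. By a \emph{cocycle} $T$ of weight $w$, we mean either $T=N$ with $w=1$, or $T=S+cN^2$ with $w=2$, where $c=0$ if $p\neq2$. A direct computation shows
\begin{equation}\label{eq:cocycle}
 T(r\circ g)=T(r)\,g_1^w+T(g),\qquad T(f\circ r)=T_f(r_0)\,r_1^w+T(r),
\end{equation}
where $T_f=N_f$ or $T_f=S_f+cN_f^2$, respectively. The equations \eqref{eq:E2} and \eqref{eq:E3} both take the form
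\begin{equation}\label{eq:coboundary}
 (f')^w\cdot(h\circ f)=h+T_f .
\end{equation}

\begin{thm}\label{thm:independent}
The following are equivalent.
\begin{enumerate}
\item[(a)] The series $\hd{n}\psi$, $n\geq0$, are algebraically dependent over $C(u)$.
\item[(b)] The series $\psi,\hd{1}\psi,\hd{2}\psi,\hd{3}\psi$ are algebraically dependent over $C(u)$.
\item[(c)] One of the equations \eqref{eq:E1}, \eqref{eq:E2}, \eqref{eq:E3} has a solution.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly, (b) implies (a). Assume that (b) fails, i.e.~that $V_3=P_3$, and let $n\geq 3$. The image of $V_n^\circ$ in $P_3$ is dense, and by Prop.~\ref{prop:torsor} it meets each fibre of $r_0$ within one orbit of the image of $H_n$ in $\tG_3$. Hence, this image of $H_n$ has dimension $\dim P_3-1=\dim\tG_3$, and so it equals $\tG_3$. By Lemma \ref{lem:generation}, $H_n=\tG_n$ and $t_n=n+2$. Therefore, (a) fails.

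In the rest of the proof, we write $J=(u,r)$. Then $r_0=\psi$, $r_1=u\psi'$ and $\sigma(r)=f\circ r$.

Assume (c). If $h$ solves \eqref{eq:E1}, then $h(r_0)r_1^{-l}$ is an eigenvector of $\sigma$, and hence a monomial in $u$. If $h$ solves \eqref{eq:coboundary}, then by \eqref{eq:cocycle} the element $T(r)-h(r_0)r_1^w$ is fixed by $\sigma$, and hence is constant. In both cases, we obtain (b).

Finally, assume (b), so that $H:=H_3\neq\tG_3$. We first observe that $Q(J)\in C(\psi)$ for every $H$-invariant function $Q\in C[P_3]$. Indeed, by Prop.~\ref{prop:torsor}, $Q$ is constant on the fibres of $r_0$ in $V_3^\circ$, and so $Q(J)$ is purely inseparable over $C(\psi)$. But $Q(J)$ lies in $C\ls{u}=C\ls{\psi}$, and a rational function of $\psi$ which is a $p$-th power in $C\ls{\psi}$ is already a $p$-th power in $C(\psi)$.

Consider the homomorphism $\tG_3\to\GG_m^2$, $(b,g)\mapsto(b,g_1)$. If it is not surjective on $H$, some non-trivial monomial $u^ir_1^l$ is $H$-invariant. So $u^ir_1^l=h(\psi)$ with $h\in C(z)^\times$, and applying $\sigma$ gives $h\circ f=\lambda^i(f')^lh$. If $l=0$, then $h$ would be constant for degree reasons, and hence $i=0$. So $l\neq0$, and $h$ solves \eqref{eq:E1}.

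Now let $H\to\GG_m^2$ be surjective. The kernel $U$ of $\tG_3\to\GG_m^2$ is isomorphic to $\GG_a^2$ via $(N,S)$. The group $H\cap U$ is a proper subgroup of it, and is stable under $(N,S)\mapsto(\alpha N,\alpha^2S)$ for all $\alpha\in C^\times$. We claim that some cocycle $T$ vanishes on $H\cap U$. If $N$ does not, then $H\cap U$ contains $\{(\alpha,c\alpha^2)\mid\alpha\in C\}$ for some $c\in C$. It cannot contain any further element, since otherwise it would contain the whole $S$-axis and be equal to $U$. For odd $p$, this set is a group only if $c=0$. Hence, $T=S+cN^2$ has the required property for all $p$.

By \eqref{eq:cocycle}, the group $H$ acts on $C$ from the right via $x\mapsto g_1^wx+T(g)$. This action factors through the commutative group $H/(H\cap U)$, and some element has $g_1^w\neq1$. So there is a common fixed point $x_*$. The function $(T(r)-x_*)/r_1^w$ is then $H$-invariant, and hence its value at $J$ is $h(\psi)$ for some $h\in C(z)$. Applying $\sigma$ and using \eqref{eq:cocycle}, we see that $h$ solves \eqref{eq:coboundary}.
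\end{proof}

For $p\geq5$, one equation is enough.

\begin{lem}\label{lem:one-equation}
Let $p\geq5$. If \eqref{eq:E1} or \eqref{eq:E2} has a solution, then so has \eqref{eq:E3}.
\end{lem}

\begin{proof}
Let $h$ solve \eqref{eq:E1}. If $p\mid l$ and $h'=0$, we take $p$-th roots. If $p\mid l$ and $h'\neq0$, then $h/h'$ solves \eqref{eq:E1} with $l=1$. Hence, we may assume that $p\nmid l$, and then $h'/(2lh)$ solves \eqref{eq:E2}. If $h$ solves \eqref{eq:E2}, then differentiating and using $f''=2N_ff'$ and $3S_f=N_f'-N_f^2$ shows that $(h'+h^2)/3$ solves \eqref{eq:E3}.
\end{proof}

\begin{cor}\label{cor:small-degree}
If $f$ is a polynomial of degree $d\leq p-2$, then the series $\hd{n}\psi$, $n\geq0$, are algebraically independent over $C(u)$.
\end{cor}

\begin{proof}
As $d\geq 2$, we have $p\geq5$. So it is enough to show that \eqref{eq:E3} has no solution. Assume that $h$ is one. For $x\in C$, let $e_x$ be the local degree of $f$ at $x$. Then $S_f=\frac{1-e_x^2}{12}(z-x)^{-2}+\ldots$ near $x$.

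If $h$ has a pole of order $m>2$ at $f(x)$, it has a pole of order $e_x(m-2)+2$ at $x$. Taking $m$ maximal, the finite set of poles of order $m$ in $C$ would contain its full preimage, and this preimage would be unramified. This is impossible for $d\geq2$. Hence, we can write $h=\frac{a_x-1}{12}(z-x)^{-2}+\ldots$ near each $x\in C$, and \eqref{eq:E3} gives
\[ a_x=e_x^2\cdot a_{f(x)}. \]
Let $\Sigma$ be the finite set of points with $a_x\neq1$. Since $e_x\leq p-2$, we have $e_x^2\neq1$ in $C$ for every critical point $x$. Therefore, every critical point lies in $\Sigma\cup f^{-1}(\Sigma)$, and in particular $\Sigma$ is not empty. Moreover, all points of $f^{-1}(\Sigma)\setminus\Sigma$ are critical. Putting $B=\sum_{x\in f^{-1}(\Sigma)}(e_x-1)\leq d-1$, we obtain
\[ d\,|\Sigma|-B=|f^{-1}(\Sigma)|\leq|\Sigma|+B, \]
and hence $|\Sigma|\leq2$.

If $|\Sigma|=2$, equality holds everywhere. So $f^{-1}(\Sigma)$ consists of the two points of $\Sigma$, which are unramified, and of $d-1$ points of local degree $2$. For $q(z)=\prod_{s\in\Sigma}(z-s)$, this means $d^2\cdot(q\circ f)=(f')^2\cdot q$. Comparing the lowest terms at $0$ yields $\lambda^2=d^2$ or $\lambda=d^2$. So $\lambda$ would be a root of unity.

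Let $\Sigma=\{s\}$, and let $x_1,\ldots,x_l$ be the distinct preimages of $s$. Outside these points, $f'$ has $l-1$ zeros counted with multiplicity, and all of them are equal to $s$. If $f(s)=s$, this forces $l=1$ and $f=s+c(z-s)^d$, whence $\lambda=d$, which is impossible. If $f(s)\neq s$, then $e_s=l$ and $a_s=l^2$. Hence, $e_{x_i}l\equiv\pm1 \bmod p$ for all $i$. For the smallest $e_{x_i}$, however, we have $1\leq e_{x_i}l\leq d\leq p-2$. So $e_{x_i}=l=1$, and therefore $d=1$, a contradiction.
\end{proof}

\section{Examples}

We close with three examples. In all of them, $\theta\in C$ is transcendental over $\FF_p$.

\begin{exmp}
Let $q$ be a power of $p$, and let $\rho=\theta z+z^q$ be the polynomial defining the Carlitz module. For $f=\rho$, the Poincar\'e function is the Carlitz exponential, and all its hyperderivatives of positive order are constant. The polynomial $f=z(\theta+z)^{q-1}$ satisfies $f(z^{q-1})=\rho(z)^{q-1}$. Its Poincar\'e function is given by
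\[ \psi(s^{q-1})=\exp_\rho(s)^{q-1}, \]
and its zeros different from $0$ have order $q-1$. So the integer $e$ in Theorem \ref{thm:finite} cannot be dropped.
\end{exmp}

\begin{exmp}
Let $f=\theta z+g(z^p)$ for a non-constant polynomial $g$ with $g(0)=0$. Then $h=1$ solves \eqref{eq:E1}, and indeed $\psi'=1$, just as for the exponential of a Drinfeld module. If the degree of $g$ is not a power of $p$, however, the hyperderivatives of $\psi$ generate a field of infinite transcendence degree by Theorem \ref{thm:finite}. Hence, the two questions of the introduction really have different answers.
\end{exmp}

\begin{exmp}\label{ex:sharp}
Let $p\geq5$. By Corollary \ref{cor:small-degree}, the hyperderivatives of the Poincar\'e function of $\theta z+z^2$ are algebraically independent over $C(u)$. The same holds for $f=(z+\theta)^d-\theta^d$ with $2\leq d\leq p-2$. For this family,
\[ S_f=\frac{1-d^2}{12\,(z+\theta)^2}. \]
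So for $d=p-1$, equation \eqref{eq:E3} has the solution $h=0$. The constant $S(r)$ in the proof of Theorem \ref{thm:independent} vanishes at $u=0$, and we obtain the relation
\[ \hd{1}\psi\cdot\hd{3}\psi=(\hd{2}\psi)^2. \]
Hence, the bound in Corollary \ref{cor:small-degree} cannot be improved.
\end{exmp}

\end{document}
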